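# On Mixing Rates for Bayesian Additive Regression Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian Additive Regression Trees (BART) is fitted by a backfitting Markov chain. Existing convergence theory covers single trees, or a modified sampler on a fixed finite covariate space. We prove polynomial mixing of the backfitting sampler itself, for trees of bounded depth and known noise variance. The only condition on the data is that the number of trees $m$ exceeds an explicit complexity measure by a squared logarithm. No signal strength, identifiability or tree selection consistency is assumed. For bounded responses in any dimension, $m\approx n$ trees suffice from every initial forest. In fixed dimension $p$, with initial trees drawn from the prior, $m\approx\sqrt n$ trees suffice for regression functions of bounded Hardy–Krause variation, and $m\approx\sqrt n+n^{1-\alpha/p}$ suffice for $\alpha$-Hölder functions. The threshold $n^{1-\alpha/p}$ is sharp up to logarithms for $p\ge2$ and $\alpha<p/2$: below it, the grow/prune sampler can need $\exp(cn^{1-\alpha/p}/m)$ sweeps even from a warm start. With a suitable leaf variance, the output of the sampler attains the minimax rate, up to logarithms, in polynomial time.

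## 1 Introduction

Guarantees for a posterior distribution reach the practitioner only if that posterior can be computed. For BART [7], this link is missing. Tree and forest posteriors contract at near-minimax rates [12, 17], but users see the output of a Markov chain that makes local changes to one tree at a time. Chipman, George and McCulloch [7] observed that this chain mixes far better with many trees than with one. This paper proves that enough trees give polynomial mixing, and determines how many are needed.

Kim and Ročková [13] obtained the first upper bounds for Bayesian CART [6]. They study one dyadic tree in one dimension, under a signal condition that makes the posterior concentrate on a single tree. They name BART as the eventual target, and identify the non-identifiability of multivariate trees as an obstacle to their canonical path argument. Ronen et al. [18] showed that a single multivariate tree can mix exponentially slowly. The closest work on ensembles is by Tan, Ronen, Saarinen and Yu [20]. They modify the sampler by integrating out the leaf values of all trees, fix a finite covariate space, and let $n\to\infty$. They prove hitting time lower bounds, and show that for additive truths more trees give a mixing time bounded in $n$. The dependence on the size of the covariate space is not tracked, so nonparametric problems are not covered. The Gaussian process limit of the prior as $m\to\infty$ is studied in [15, 16], and [15] proves learning rates for ridge regression on random trees. These results do not concern the Markov chain.

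We bound the mixing time of the systematic-scan backfitting sampler, with the leaf values kept in the state. Our main result (Theorem 2) holds for every design and every response vector. It gives polynomial mixing in total variation once $m$ exceeds, by a squared logarithm, an effective dimension plus a measure of the roughness of the response. In nonparametric regression, far fewer than $n$ trees are needed (Theorem 3), and for Hölder functions a lower bound matches the required number (Theorem 1). To our knowledge, these are the first polynomial mixing bounds for this sampler.

The mechanism differs from that of [13], because the posterior does not concentrate on any forest. Instead, the trees compete to explain the same residual, and this makes their matrix of pairwise interactions nearly positive semidefinite. We exploit this through the discrete Bochner method [3], which has recently been developed for spin systems [10, 11, 14, 23]. Convexity plays a similar role for mean-field Langevin dynamics [5, 24], and the effect of width on sampling neural network posteriors is studied in [21]. For BART, our interaction estimate holds only on a set of good forests. We show that an auxiliary chain enters this set quickly, in the spirit of burn-in arguments [9]. This keeps a particular small number out of the spectrum at every temperature, and continuity in the temperature then gives a spectral gap.

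Section 2 describes the model and the algorithm. Section 3 collects three facts about Markov chains. Section 4 states the results, and Section 5 discusses their limits. The proofs are in Sections 6–8.

## 2 Bayesian Additive Regression Trees

### 2.1 The BART Posterior

We observe $x_1,\dots,x_n\in\mathbb R^p$ and $Y\in\mathbb R^n$, and identify functions with their vectors of values at the design points. The working model is $Y\sim\mathcal N(f,I_n)$. We write $|\xi|$ for the Euclidean norm and $|\xi|_M^2=\xi'M\xi$.

Each coordinate has between $1$ and $G$ candidate cutpoints. The nodes of a tree are boxes, and the root has depth $0$. A cutpoint is available at a node if it lies in the interior of the corresponding side. Let $\mathbb T$ be the set of trees of depth at most a fixed $D\ge1$. Each has at most $L=2^D$ leaves, and leaves without observations are allowed. The *null tree* has no split. A *twig* is a tree with at most one internal node at each depth, so the null tree is a twig.

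The tree prior $\nu$ is that of [6, 7], stopped at depth $D$. A node of depth $l<D$ with an available cutpoint splits with a fixed probability $\rho_l\in(0,1)$, for instance $0.95(1+l)^{-2}$. The variable and then the cutpoint are chosen uniformly among those available.

The $m$ trees are independent under the prior, and the leaf values are independent $\mathcal N(0,a)$ with the usual scaling $a=\tau^2/m$. Let $\Psi_T$ be the matrix with columns $\sqrt a\,1_A$, where $A$ ranges over the leaves of $T$. Then
$$f=\sum_{j=1}^m\Psi_{T_j}z_j,\qquad T_j\sim\nu,\qquad z_j\mid T_j\sim\mathcal N(0,I).$$
We denote the posterior of $(T_j,z_j)_{j\le m}$ by $\Pi$.

A *forest* $F$ is a list of at most $m$ trees. We write $F+T$ for an insertion and $F_{-j}$ for the deletion of the $j$-th tree. Put
$$B_T=\Psi_T\Psi_T',\quad B_F=\sum_jB_{T_j},\quad \Sigma_F=I+B_F,\quad u_F=\Sigma_F^{-1}Y,\quad \nu(F)=\prod_j\nu(T_j).$$
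The marginal posterior on $\mathbb T^m$ is
$$\pi(F)\propto\nu(F)\,(\det\Sigma_F)^{-1/2}\exp(-Y'\Sigma_F^{-1}Y/2).\tag{1}$$
By Cauchy–Schwarz, every tree satisfies $B_T\succeq a\mathbf 1\mathbf 1'/L$.

### 2.2 The BART Algorithm

One *sweep* of the backfitting sampler [7] visits $j=1,\dots,m$ in order. The update $P_j$ holds all other trees and their leaf values fixed, and has two steps.

1. With probability $1/2$, keep $T_j$. Otherwise make a Metropolis–Hastings move on $T_j$, with $z_j$ integrated out.
2. Draw $z_j$ from its Gaussian full conditional.

The holding probability is the usual lazy convention, also used in [13]. We require that each GROW move (splitting a leaf) and each PRUNE move (merging two sibling leaves) is proposed with probability at least a constant times $1/(pG)$. Other moves, such as CHANGE, SWAP or the twig moves of [13], may be included. A sweep has kernel $P=P_1\cdots P_m$.

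To *start from a forest* means to draw all leaf values from their Gaussian posterior given that forest. The *prior start* does this with $m$ independent trees from $\nu$.

We measure the size of the problem by $N=n+m+pG+\tau^2$. Constants $c,C>0$ may change from line to line. They depend only on $D$, the $\rho_l$ and the proposal constant. In Theorems 1 and 3 they may also depend on the quantities held fixed there. Note that $\nu_{\min}:=\min_T\nu(T)\ge N^{-C}$, and hence $|\mathbb T|\le N^C$.

## 3 On Mixing Rates of Backfitting Chains

Each $P_j$ is self-adjoint on $L^2(\Pi)$ and satisfies $0\preceq P_j\preceq I$. Define
$$\mathcal E(\varphi)=\sum_{j=1}^m\langle\varphi,(I-P_j)\varphi\rangle_\Pi .$$
The first lemma combines two known ideas: weak Poincaré inequalities [2], and the comparison of systematic with random scans [8].

**Lemma 1.** *Suppose that $\operatorname{Var}_\Pi\varphi\le A\,\mathcal E(\varphi)+\delta\|\varphi\|_\infty^2$ for all bounded $\varphi$, where $A\ge1$. If $d\mu/d\Pi\le M$, then*
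$$\|\mu P^t-\Pi\|_{TV}^2\le M^2\big(\delta+e^{-t/(Am^2)}\big).$$

*Proof.* Let $\varphi_0\le M$ be a density. Put $\varphi_j=P_j\varphi_{j-1}$ and $d_j=\|\varphi_{j-1}\|^2-\|\varphi_j\|^2$. Since $(I-P_j)^2\preceq I-P_j\preceq I-P_j^2$, both $\|\varphi_j-\varphi_{j-1}\|$ and $\|(I-P_j)^{1/2}\varphi_{j-1}\|$ are at most $\sqrt{d_j}$. Hence $\|(I-P_j)^{1/2}\varphi_0\|\le\sum_{i\le j}\sqrt{d_i}$, and $\mathcal E(\varphi_0)\le m^2\sum_id_i$.

Densities stay below $M$. So the variance $V_t$ of the density after $t$ sweeps satisfies $V_t-\delta M^2\le Am^2(V_t-V_{t+1})$. Iterate, and use $\|\mu P^t-\Pi\|_{TV}^2\le V_t$. ∎

The second lemma is a form of a result of Amit [1].

**Lemma 2.** *Let $z=(z_1,\dots,z_m)$ be Gaussian with precision matrix $\Omega\succeq I$ and diagonal blocks $\Omega_{jj}\preceq\lambda I$. Then $\operatorname{Var}\varphi\le\lambda\sum_j\mathbb E\operatorname{Var}(\varphi\mid z_{-j})$.*

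*Proof.* Let $R_j$ be the orthogonal projection onto the span of the $j$-th block of columns of $\Omega^{1/2}$. Then $\sum_jR_j\succeq\Omega/\lambda\succeq I/\lambda$. After whitening, $\mathbb E(\cdot\mid z_{-j})$ acts on the $k$-th Wiener chaos as $(I-R_j)^{\otimes k}$. For $k\geq1$ we have $I-(I-R_j)^{\otimes k}\succeq R_j\otimes I$. Sum over $j$. ∎

The third lemma is a variant, for general alphabets, of the two-site estimates used in the Bochner method [14, 23].

**Lemma 3.** *Let $(s,t)$ have law proportional to $q(s)q(t)e^{-J(s,t)}$ on a finite product set, with $|J|\le1$. For a function $\varphi(s,t)$, put $A=\varphi-\mathbb E(\varphi\mid t)$ and $B=\varphi-\mathbb E(\varphi\mid s)$. Then*
$$\mathbb E[AB]\ge\mathbb E\big[JAB-2J^2(A^2+B^2)\big].$$

*Proof.* Work in $L^2(q\otimes q)$. Let $\mathsf P_1,\mathsf P_2$ average over $s,t$ respectively, and let $\mathsf Q=(I-\mathsf P_1)(I-\mathsf P_2)$. We have $\mathsf P_1(e^{-J}A)=\mathsf P_2(e^{-J}B)=0$. Also $\mathsf Q(A-B)=0$, because $A-B$ is additive. Therefore
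$$\langle e^{-J}A,e^{-J}B\rangle=\langle\mathsf Qe^{-J}A,\mathsf Qe^{-J}B\rangle\ge-\tfrac14\|\mathsf Qe^{-J}(A-B)\|^2\ge-\tfrac14\|(e^{-J}-1)(A-B)\|^2 .$$
Under the law of $(s,t)$, this says $\mathbb E[e^{-J}AB]\ge-\mathbb E[\sinh^2(J/2)(A-B)^2]$. Now use $|1-e^{-J}-J|\le J^2$ and $\sinh^2(J/2)\le J^2/2$. ∎

## 4 Mixing Rates for BART

### 4.1 BART Can Mix Poorly

If there are too few trees, each one carries so much of the fit that it cannot be pruned away.

**Theorem 1.** *Fix $p\ge2$, $D=p$, $\tau>0$ and $\alpha\in[0,1]$ with $\alpha<p/2$. Let $G$ be a large power of two, and let the cutpoints be $1/G,\dots,1-1/G$. Take as design the $n=G^p$ centers of the grid cells in $[0,1]^p$. There is a function $f_0$ with $\alpha$-Hölder norm at most $C$ (supremum norm if $\alpha=0$) such that the following holds for $Y=f_0$ and*
$$\sqrt n\le m\le c\,n^{1-\alpha/p}/\log n .$$
*For the sampler with GROW and PRUNE moves, some initial law $\mu$ with $d\mu/d\Pi\le2p$ satisfies*
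$$\|\mu P^t-\Pi\|_{TV}\ge1/4\qquad\text{for all }t\le\exp\big(c\,n^{1-\alpha/p}/m\big).$$

*Proof.* See Section 6.

### 4.2 BART with Enough Trees Mixes Well

Two quantities determine how many trees are enough, and neither depends on $m$. For $0\le k\le D$ and $0<s\le1$, let
$$K_k=\tau^2\sum_{\substack{T\text{ a twig of}\\ \text{depth}\le k}}\nu(T)\sum_{A\text{ leaf of }T}1_A1_A',\qquad S_k(s)=I+sK_k,\qquad S=S_D(1).$$
Thus $K_D$ is the part of the prior covariance of $f$ that comes from twigs.

**Definition 1.** The *effective dimension* $d_\star$ is the smallest number such that
$$\tau^2\,1_A'S_k(s)^{-1}1_A\le d_\star/\sqrt s$$
for all $k\le D$, all $s\in(0,1]$ and all possible nodes $A$ of depth at most $k$. The *roughness* of the response is
$$e_\star=\min_{Y=g+v}\Big\{g'S^{-1}g+\tau^2\max_{T\in\mathbb T}\sum_{A\text{ leaf of }T}(v'1_A)^2\Big\}.$$

The first quantity is a maximal ridge leverage, as in the theory of random features [19]. The second splits $Y$ into a part that the prior fits cheaply and a part with small sums over boxes. We always have $d_\star\le\tau^2n$ and $e_\star\le|Y|^2$.

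**Theorem 2.** *There is a constant $C_0$ such that the following holds for every design and every $Y$. Assume that*
$$m\ge C_0\,(1+d_\star+e_\star)\log^2N.\tag{2}$$

*(a) Let $\mu$ be the prior start, or any law with $d\mu/d\Pi\le\exp\{m/(1000\log N)\}$. Then*
$$\|\mu P^t-\Pi\|_{TV}\le1/N\qquad\text{for all }t\ge N^{C_0}.$$

*(b) Suppose in addition that $m\ge C_0(1+\tau^2n+|Y|^2)\log^2N$. Then for $0<\epsilon<1$, the chain started from any forest is within $\epsilon$ of $\Pi$ in total variation after $N^{C_0}\log(2/\epsilon)$ sweeps.*

*Proof.* See Section 7.

**Remark 1.** The constant $C_0$ does not depend on $p$. For bounded responses and fixed $\tau$, part (b) needs on the order of $n\log^2(npG)$ trees and covers the customary start from null trees. The convergence is joint in all trees and leaf values, so it applies to $f$ and to every functional of $f$.

### 4.3 Far Fewer Trees than Observations Suffice

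**Assumption 1.** The dimension $p$ is fixed, $D\ge p$ and $m\le n^2$. The cutpoints are $1/G,\dots,1-1/G$, where $G\le n$ is a power of two. The design lies in $(0,1]^p$, and each box $\prod_r(c_r,c_r']$ with corners on the grid contains at most $C(n\cdot\text{volume}+\log n)$ design points. Finally, $Y_i=f_0(x_i)+\varepsilon_i$, where the errors are independent and $\mathbb Ee^{t\varepsilon_i}\le e^{t^2/2}$ for all $t$.

The lattice of Theorem 1 satisfies the design condition. By a Chernoff bound and a union bound over boxes, so does an i.i.d. design with bounded density, with probability tending to one.

**Theorem 3.** *Under Assumption 1 and for large $n$, condition (2) holds with probability at least $1-1/n$ in each of the following cases. The sampler then mixes in $n^C$ sweeps from the initial laws of Theorem 2(a).*

*(a) $\tau$ is fixed, $G\ge\sqrt n$, $f_0(x)=\int1\{x\le c\}\,\lambda(dc)$ for a signed measure $\lambda$ on $[0,1]^p$ of total variation at most $C$, and*
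$$m\ge C\sqrt n\,\log^{2p+3}n .$$

*(b) $\tau$ is fixed, $G\ge n^{1/(2p)}$, $f_0$ has bounded $\alpha$-Hölder norm for some $\alpha\in(0,1]$, and*
$$m\ge C\big(\sqrt n\,\log^{2p+3}n+n^{1-\alpha/p}\log^2n\big).$$

*(c) $f_0$ is as in (b), $\tau^2=n^{(p-2\alpha)/(p+2\alpha)}$, $G\ge n^{1/(p+2\alpha)}$, and $m\ge Cn^{p/(p+2\alpha)}\log^{2p+3}n$.*

*In case (c), let $f^{(t)}$ be the sum of trees after $t\ge n^C$ sweeps from the prior start. With probability tending to one over the data and the sampler,*
$$\frac1n\sum_{i=1}^n\big(f^{(t)}(x_i)-f_0(x_i)\big)^2\le n^{-2\alpha/(p+2\alpha)}\log^{2p+2}n .$$

*Proof.* See Section 8.

**Remark 2.** The class in (a) consists of the left-continuous functions of bounded Hardy–Krause variation. It contains all finite sums of trees with arbitrary split points, and all $C^p$ functions. Pure interactions, which no single split can detect, are included.

**Remark 3.** In the setting of Theorem 1, the results locate the threshold up to logarithms. Every start with bounded density mixes in polynomial time when $m\ge Cn^{1-\alpha/p}\log^2n$. This follows from Theorem 3(b), or from Theorem 2 if $\alpha=0$. Some such start needs superpolynomial time when $\sqrt n\le m=o(n^{1-\alpha/p}/\log n)$. For Lipschitz functions of three variables, the threshold is $n^{2/3}$.

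## 5 Concluding Remarks

With enough trees, almost every tree can be pruned and regrown while the others hold the fit. Non-identifiability, which obstructs the analysis of one tree, then helps the ensemble to mix. Theorem 3(c) shows that this regime includes posteriors with near-minimax accuracy, although its tuning uses $\alpha$.

The results have limits. The depth is fixed and the noise variance is known. The exponent $C_0$ is large and grows with $D$, so the bounds do not prescribe practical run lengths. With fewer than about $n$ trees, we cover the prior start but not the start from null trees. We do not claim that $\sqrt n$ is necessary in Theorem 3(a). Finally, Theorem 1 concerns tree structures under GROW and PRUNE moves, and does not exclude faster convergence of $f$ alone.

## 6 Proof of Theorem 1 (Mixing Lower Bound)

We use the following identity here and in Section 7. For every $v\in\mathbb R^n$,
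$$Y'\Sigma_F^{-1}Y-2v'Y+|v|^2=|u_F-v|^2_{\Sigma_F}-v'B_Fv,\qquad |u_F-v|^2_{\Sigma_F}=|Y-v-B_Fv|^2_{\Sigma_F^{-1}}.\tag{3}$$

**The signal.** Let $\eta=1/(96L^2)$, and let $K$ be a large constant. Choose a power of two $k$ with $K\sqrt n\le k^p\le2^pK\sqrt n$. For large $n$, $4k$ divides $G$. Take
$$f_0(x)=k^{-\alpha}\prod_{r=1}^p\cos(2\pi kx^{(r)}),$$
which has bounded $\alpha$-Hölder norm.

In one coordinate, the cosines at the design points to the left of a grid point $c$ sum to $\sin(2\pi kc)/(2\sin(\pi k/G))$. So $Y'\mathbf 1=0$. Since $D=p$, a leaf $A$ has $Y'1_A=0$ unless each variable is split exactly once above it. In that case
$$|Y'1_A|\le M:=k^{-\alpha}\big(2\sin(\pi k/G)\big)^{-p}.$$
Consequently $Y'B_FY\le E:=\tau^2LM^2\asymp n^{1-\alpha/p}$. By (3) with $v=Y$,
$$X(F):=Y'\Sigma_F^{-1}Y-|Y|^2+E=(E-Y'B_FY)+|u_F-Y|^2_{\Sigma_F}.$$
Both terms on the right are nonnegative, and the second is at most $|B_FY|^2$.

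**A nearly optimal forest.** For $i\in\{0,\dots,k-1\}^p$, consider the $L$ points $c$ with coordinates $c_r\in\{(i_r+\frac14)/k,(i_r+\frac34)/k\}$. To each, attach a tree whose leaves are the $L$ orthants around $c$. Call these $L$ trees a group. Each of them satisfies $Y'B_TY=E/m$ and
$$B_TY=aM\prod_r\sin(2\pi kc_r)\operatorname{sgn}(c_r-x^{(r)}).$$
The sum of $B_TY$ over a group is $\pm aML$ times the indicator of a cube with $n/(Lk^p)$ design points. Different $i$ give disjoint cubes.

Let $F^\circ$ consist of $\lfloor m/L\rfloor$ groups, spread as evenly as possible over the $k^p$ positions, and of null trees. Each position is used at most $1+m/k^p$ times. Since $m\ge\sqrt n$,
$$|B_{F^\circ}Y|^2\le\tau^4M^2\Big(\frac n{mk^p}+\frac n{k^{2p}}\Big)\le\frac{2\tau^2E}K .$$
Thus $X(F^\circ)\le(L/m+2\tau^2/K)E\le\eta E$ for large $K$ and $n$. Also $\nu(F^\circ)(\det\Sigma_{F^\circ})^{-1/2}\ge n^{-Cm}$. By (1) and the upper bound on $m$,
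$$\pi(X>2\eta E)\le n^{Cm}e^{-\eta E/2}\le e^{-\eta E/4}.$$

**Null trees are rare.** Suppose that $T_1$ is null and $X(F)\le2\eta E$. Recall that
$$Y'\Sigma_F^{-1}Y=\min_z\Big\{\Big|Y-\sum_j\Psi_{T_j}z_j\Big|^2+|z|^2\Big\},$$
with minimizer $b_j=\Psi_{T_j}'u_F$. From $Y'\mathbf 1=0$ and $\Sigma_F\succeq\tau^2\mathbf 1\mathbf 1'/L$ we get $b_1^2\le2\eta LE/m$. Moreover,
$$\sum_j|b_j|^2=u_F'B_Fu_F\ge\tfrac12Y'B_FY-|u_F-Y|^2_{\Sigma_F}\ge E/2-X(F)\ge E/4 .$$
So some $j\ne1$ has $|b_j|^2\ge E/(4m)$.

Form $\tilde F$ by replacing $T_1$ with a copy of $T_j$, and give both copies the coefficients $(b_j+b_1\mathbf 1)/2$. The fitted vector is unchanged. The penalty changes by at most
$$-\tfrac14|b_j|^2+\tfrac32Lb_1^2\le-E/(32m).$$
Hence $\pi(\tilde F)\ge n^{-C}e^{E/(64m)}\pi(F)$. The map $F\mapsto\tilde F$ is injective, so
$$\pi(T_1\text{ null})\le e^{-\eta E/4}+n^Ce^{-E/(64m)}\le e^{-cE/m}.$$

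**The bottleneck.** Let $\mathcal S$ be the event that the root of $T_1$ splits on the first variable. By symmetry of the coordinates, $1/(2p)\le\Pi(\mathcal S)\le1/2$. Take $\mu=\Pi(\cdot\mid\mathcal S)$. The density of the chain stays below $2p$, and the chain can leave $\mathcal S$ only by making $T_1$ null. Therefore $\mu P^t(\mathcal S)\ge1-2pt\,e^{-cE/m}$, which is at least $3/4$ in the stated range of $t$. ∎

## 7 Proof of Theorem 2 (Mixing Upper Bound)

Fix a decomposition $Y=g+v$, and let $e_\star$ denote its value in Definition 1. We use only that (2) holds for this value, and not that it is minimal. Put
$$\Lambda=\log N,\qquad R=\frac m{100\Lambda}.$$
The constant $C_0$ is chosen last, and no other constant depends on it. Since $N\ge m\ge C_0$, we may assume that $N$ is large.

Definition 1 gives, for every tree $T$ of depth at most $k$,
$$\operatorname{tr}\big(S_k(s)^{-1}B_T\big)\le\frac{Ld_\star}{m\sqrt s}.\tag{4}$$

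### 7.1 An Auxiliary Chain on Forests

Define the energy
$$H(F)=\tfrac12\Big\{\log\det\Sigma_F+|u_F-v|^2_{\Sigma_F}+(e_\star-v'B_Fv)\Big\}.\tag{5}$$
All three terms are nonnegative. By (3), $H(F)$ equals $\frac12(\log\det\Sigma_F+Y'\Sigma_F^{-1}Y)$ plus a constant. Thus $\pi=\nu e^{-H}/Z$ on $\mathbb T^m$, with $Z\le1$.

For $\beta\in[0,1]$, let
$$U=\beta\min(H,R),\qquad \pi_\beta\propto\nu e^{-U}\quad\text{on }\mathbb T^m.$$
For a forest $F$ with fewer than $m$ trees, define the *gain* of a tree $T$ and the associated conditional law by
$$\gamma_F(T)=U(F)-U(F+T),\qquad W_F=\sum_T\nu(T)e^{\gamma_F(T)},\qquad q_F(T)=\frac{\nu(T)e^{\gamma_F(T)}}{W_F}.$$
Adding a tree cannot increase $Y'\Sigma_F^{-1}Y$, and $U$ is a nondecreasing $1$-Lipschitz function of $H$. Hence
$$e^{\gamma_F(T)}\ge(\det\Sigma_F/\det\Sigma_{F+T})^{1/2}.\tag{6}$$
If $F$ has $m-1$ trees, then $a\mathbf 1'\Sigma_F^{-1}\mathbf 1\le L/(m-1)\le1$. Applying (6) to the null tree gives $W_F\ge c$.

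Fix $h_0=C\Lambda$ so large that $\nu_{\min}e^{h_0/8-3/2}\ge N^{21}$. The kernel $Q_j$ proposes $\tilde T\sim q_{F_{-j}}$ and puts it in slot $j$ with probability
$$\min\Big\{1,\ \exp\big(h_0-\min\{\gamma_{F_{-j}}(T_j),\gamma_{F_{-j}}(\tilde T)\}\big)\Big\}.\tag{7}$$
This expression is symmetric in the two trees, so $Q_j$ is $\pi_\beta$-reversible. It suppresses exchanges between two trees of very large gain, which local moves could not imitate. Let $Q=m^{-1}\sum_jQ_j$.

For $F\in\mathbb T^m$, write $b_j=\Psi_{T_j}'u_F$ and $\Gamma_{ij}=\Psi_{T_i}'\Sigma_F^{-1}\Psi_{T_j}$. The block matrix $\Gamma$ satisfies $0\preceq\Gamma\prec I$. By the Woodbury identity, deleting a set $\mathcal I$ of trees changes the energy by
$$H(F_{-\mathcal I})-H(F)=\tfrac12\log\det(I-\Gamma_{\mathcal I\mathcal I})+\tfrac12b_{\mathcal I}'(I-\Gamma_{\mathcal I\mathcal I})^{-1}b_{\mathcal I}.\tag{8}$$

Call slot $j$ *free* if $\gamma_{F_{-j}}(T_j)\le1$. A proposal at a free slot is always accepted.

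**Lemma 4.** *In every $F\in\mathbb T^m$, at most $10R=m/(10\Lambda)$ slots are not free.*

*Proof.* If $H(F)\ge R$, all the gains $\gamma_{F_{-j}}(T_j)$ are nonpositive. Otherwise, (5) and $e_\star\le R$ give
$$\sum_j|b_j|^2=u_F'B_Fu_F\le4H(F)+2e_\star\le6R,\qquad \sum_j\operatorname{tr}\Gamma_{jj}=\operatorname{tr}(I-\Sigma_F^{-1})\le\log\det\Sigma_F\le2R.$$
So all but $10R$ slots have $|b_j|\le1$ and $\operatorname{tr}\Gamma_{jj}\le1/2$. These slots are free by (8). ∎

### 7.2 Forests Quickly Cover the Prior Covariance

We use the matrix Freedman inequality [22]. Suppose that a symmetric $n\times n$ matrix martingale starts at zero, has increments with largest eigenvalue at most $r$, and has predictable quadratic variation of norm at most $\sigma^2$. Then its largest eigenvalue reaches $t$ with probability at most $n\exp\{-t^2/(2\sigma^2+2rt/3)\}$.

**Lemma 5.** *Fix $k\le D$ and $s\in(0,1]$. Let $(T^t)$ be a finite adapted sequence of trees, some of whose steps are marked in a predictable way. Suppose that at each marked step, the conditional law $q_t$ of $T^t$ satisfies $q_t(T)\ge16\sqrt s\,\nu(T)$ for all twigs $T$ of depth at most $k$. Then*
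$$\mathbb P\Big(\text{at least }\tfrac m{16}\text{ steps are marked, and }\ I+\sum_{t\text{ marked}}B_{T^t}\not\succeq\tfrac12S_k(s)\Big)\le n\,e^{-m/(10Ld_\star)}.$$

*Proof.* Use only the first $m_0=\lceil m/16\rceil$ marked steps. At such a step, put $\omega_t(T)=sm\,\nu(T)/(m_0q_t(T))$ for twigs of depth at most $k$, and $\omega_t(T)=0$ for other trees. Then $\omega_t\le\sqrt s\le1$. Let
$$X_t=\omega_t(T^t)\,S_k(s)^{-1/2}B_{T^t}S_k(s)^{-1/2}.$$
By (4), $0\preceq X_t\preceq rI$ with $r=Ld_\star/m$. The conditional mean of $X_t$ is $(I-S_k(s)^{-1})/m_0$.

Apply Freedman's inequality to $\sum_t(\mathbb E_{t-1}X_t-X_t)$, with $\sigma^2=r$ and threshold $1/2$. Outside an event of the stated probability, $S_k(s)^{-1}+\sum_tX_t\succeq I/2$ whenever $m_0$ steps are marked. The claim follows because $\omega_t\le1$. ∎

**Lemma 6.** *There are a constant $\kappa\in(0,1)$ and a time $t_0\le Cm\Lambda$ with the following property. For every $\beta$ and every initial forest, the forest $F$ after $t_0$ steps of $Q$ satisfies $\Sigma_F\succeq2\kappa S$ with probability at least $1-N^{-20}$.*

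*Proof.* Divide time into rounds of $m$ steps. At step $t$, write $\gamma_t,W_t,q_t$ for the quantities attached to the current forest with the selected slot deleted. Call the step *open* if the selected slot is free and $W_t\le W_0$, where the constant $W_0$ is chosen below.

*Step 1: most steps are open.* By Lemma 4 and a Chernoff bound, a round selects a non-free slot at most $m/\Lambda\le m/32$ times, except with probability $2^{-m/\Lambda}$.

For the proposed tree $\tilde T$, put $\xi_t=\log W_t-\gamma_t(\tilde T)$. The conditional mean of $e^{\xi_t}$ is $1$, so that of $e^{\xi_t^+}$ is at most $2$. Hence $\sum_t\xi_t^+\le2m$ over a round, except with probability $e^{-m}$.

At a free slot, $U$ increases by at most $1-\log W_t+\xi_t^+$. At any slot it increases by at most $\log(1/\nu_{\min})+\xi_t^+$, because $W_t\ge\nu_{\min}e^{\gamma_t(T)}$ for every $T$. Since $0\le U\le R$, summing over the round gives
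$$\sum_{t:\text{ slot free}}\log W_t\le R+m+(m/\Lambda)\log(1/\nu_{\min})+2m\le Cm .$$
Each term is at least $-C$. For a large constant $W_0$, at most $m/32$ terms therefore exceed $\log W_0$. So all but $m/16$ steps of the round are open.

*Step 2: many steps are durable.* Call a step of round $i$ *durable* if its slot is not selected again before the end of round $i+1$. The number of durable steps is the number of slots selected in round $i$ but not in round $i+1$. Its mean is at least $(1-e^{-1})m/4$, and changing one selection changes it by at most one. So it is at least $m/8$, except with probability $e^{-cm}$. Together with Step 1, this gives at least $m/16$ steps in the round that are both open and durable.

*Step 3: induction on depth and scale.* Let $\Sigma^{(i)}=I+\sum B_T$, where the sum runs over the trees left in the selected slots by the durable steps of round $i$. Put $\Sigma^{(0)}=I$. These trees stay in the forest throughout round $i+1$, and their slots are not selected in that round. Define
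$$c_1=3^{-D-1}/W_0,\qquad s_*=(c_1/23)^4,\qquad s_0=\min(s_*,N^{-2}).$$
By (2), $d_\star/m\le\sqrt{s_*}$. For $s\le s_*$, say that round $i$ has property $\mathcal P(k,s)$ if
$$\Sigma^{(i)}\succeq\tfrac12S_{k-1}(s_*)\quad\text{and}\quad\Sigma^{(i)}\succeq\tfrac12S_k(s),\qquad\text{where }S_{-1}\equiv I.$$

Assume this property. A twig $T$ of depth $k'\le k$ is described by nested nodes $A_0\supset\dots\supset A_{k'}$. Its leaves are $A_{k'}$ and the sets $A_{l-1}\setminus A_l$, so $B_T\preceq4a\sum_l1_{A_l}1_{A_l}'$. By (6) and Hadamard's inequality, every step $t$ of round $i+1$ satisfies
$$e^{\gamma_t(T)}\ge\prod_{l=0}^{k'}\Big(1+4a\,1_{A_l}'(\Sigma^{(i)})^{-1}1_{A_l}\Big)^{-1/2}.$$
By Definition 1, the expression in parentheses is at most $9$ for $l<k$ and at most $9/\sqrt s$ for $l=k$. At an open step, it follows that
$$q_t(T)\ge c_1s^{1/4}\nu(T)\ge16\sqrt{2s}\,\nu(T)\quad(k'\le k),\qquad q_t(T)\ge c_1\nu(T)\ge16\sqrt{s_*}\,\nu(T)\quad(k'<k).$$

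Condition on the entire sequence of selected slots. This does not change the conditional laws of the proposals, and it makes the open durable steps predictable. Mark these steps, and apply Lemma 5 at depth $k$ and, if $k\ge1$, at depth $k-1$. Combining this with Steps 1 and 2 and with (2), the probability that round $i$ has $\mathcal P(k,s)$ while round $i+1$ lacks $\mathcal P(k,\min(2s,s_*))$ is at most $N^{-21}$.

Since $\|K_k\|\le\tau^2n\le N^2$, we have $S_k(s_0)\preceq2I$. So $\mathcal P(0,s_0)$ holds for round $0$, and $\mathcal P(k,s_*)$ implies $\mathcal P(k+1,s_0)$. After at most $C\Lambda$ rounds we reach $\mathcal P(D,s_*)$, which gives $\Sigma_F\succeq\frac12s_*S$. Take $\kappa=s_*/4$. ∎

### 7.3 Large Gains Are Rare for Slow Eigenfunctions

Call a forest *regular* if $\Sigma_F\succeq\kappa S$. For regular $F$ and any tree $T$, (4) gives
$$\operatorname{tr}(\Sigma_F^{-1}B_T)\le\ell:=\frac{Ld_\star}{\kappa m}.\tag{9}$$
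By (2), we can make $\ell\Lambda^2$ smaller than any prescribed constant.

Regular forests also have small energy. By (4),
$$\log\det S=\int_0^1\operatorname{tr}\big(S_D(s)^{-1}K_D\big)\,ds\le2Ld_\star.$$
Concavity then gives $\log\det\Sigma_F\le\log\det S+\operatorname{tr}(S^{-1}B_F)\le3Ld_\star$. By (3),
$$|u_F-v|^2_{\Sigma_F}\le2g'\Sigma_F^{-1}g+2v'B_Fv\le2e_\star/\kappa.$$
Hence, for regular $F$,
$$H(F)\le H_0:=2Ld_\star+2e_\star/\kappa\le R/10,\qquad\text{and so}\qquad U(F)=\beta H(F).\tag{10}$$
Lemma 6 at $\beta=0$, started in stationarity, shows that a forest drawn from the prior is regular with probability at least $1-N^{-20}$. In particular,
$$Z\ge\tfrac12e^{-H_0}.\tag{11}$$

Define $h(F)=\beta\max_T|\Psi_T'u_F|^2$. Let $F$ be regular with fewer than $m$ trees, and write $b=\Psi_T'u_F$ and $M=\Psi_T'\Sigma_F^{-1}\Psi_T$. The Woodbury identity gives
$$\gamma_F(T)=\tfrac\beta2\big\{b'(I+M)^{-1}b-\log\det(I+M)\big\}.$$
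By (9),
$$h(F)/4-1/2\le\max_T\gamma_F(T)\le h(F)/2 .\tag{12}$$

**Lemma 7.** *Suppose that $\Sigma_F\succeq2\kappa S$, and that $\tilde F$ is reached from $F$ by at most $30\Lambda$ deletions and insertions. Then $\tilde F$ is regular and $h(F)/2\le h(\tilde F)\le2h(F)$.*

*Proof.* By (9), $B_T\preceq\ell\,\Sigma_F$ for every $T$. So every forest along the way has $\Sigma\succeq(1-30\Lambda\ell)\Sigma_F\succeq\kappa S$.

For regular $F_1$ and $F_2=F_1+T$, we have
$$u_{F_1}-u_{F_2}=\Sigma_{F_1}^{-1}B_Tu_{F_2}=\Sigma_{F_2}^{-1}B_Tu_{F_1}.$$
By (9), $\|\Psi_{\tilde T}'\Sigma_{F_i}^{-1}\Psi_T\|\le\ell$ for all $\tilde T$ and $i=1,2$. So one operation changes $\sqrt h$ by a factor of at most $1+\ell$ in either direction. Finally, $(1+\ell)^{60\Lambda}\le2$. ∎

Define the set of good forests by
$$\mathcal G=\{F\in\mathbb T^m:\ \Sigma_F\succeq2\kappa S,\ h(F)\le h_0\}.$$
In the next two lemmas, norms of functions are taken in $L^2(\pi_\beta)$.

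**Lemma 8.** *If $m(I-Q)\varphi=\varphi/N$ and $\|\varphi\|=1$, then $\|1_{\mathcal G^c}\varphi\|\le6N^{-10}$.*

*Proof.* Let $\mathcal B_1=\{F:\Sigma_F\not\succeq2\kappa S\}$ and $\mathcal B_2=\mathcal G^c\setminus\mathcal B_1$. By Jensen's inequality, reversibility and Lemma 6,
$$\|1_{\mathcal B_1}Q^{t_0}\varphi\|^2\le\langle\varphi^2,Q^{t_0}1_{\mathcal B_1}\rangle\le N^{-20}.$$

Now run the chain $F^0,\dots,F^k$ for $k=\lceil10\Lambda\rceil$ steps. Let $\mathcal O$ be the event that, after every one of these steps, the slot just selected is not free.

If $F^0\in\mathcal B_2$, then Lemma 7 and (12) give $W_t\ge\nu_{\min}e^{h_0/8-1/2}$ at each step. The proposal has gain at most $1$ with probability at most $e/W_t\le N^{-21}$. A rejection can occur only at a slot that is not free. Therefore $\mathbb P_{F^0}(\mathcal O^c)\le N^{-20}$.

On the other hand, reverse the stationary chain together with its selected slots. The event $\mathcal O$ becomes the event that each selected slot is non-free *before* its update. Lemma 4 therefore gives $\mathbb P_{\pi_\beta}(\mathcal O\mid F^k)\le10^{-k}\le N^{-20}$.

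Split
$$Q^k\varphi(F)=\mathbb E_F[\varphi(F^k)1_{\mathcal O}]+\mathbb E_F[\varphi(F^k)1_{\mathcal O^c}].$$
The first term has squared norm at most $\mathbb E_{\pi_\beta}[\varphi(F^k)^21_{\mathcal O}]\le N^{-20}$. On $\mathcal B_2$, the square of the second term is at most $N^{-20}Q^k(\varphi^2)$, by Cauchy–Schwarz. Thus $\|1_{\mathcal B_2}Q^k\varphi\|\le2N^{-10}$.

Finally, $Q^t\varphi=(1-\frac1{mN})^t\varphi$, and this factor is at least $1/2$ for $t\in\{t_0,k\}$. ∎

### 7.4 The Spectral Gap of the Auxiliary Chain

**Lemma 9.** *For every $\beta\in[0,1]$, the operator $m(I-Q)$ has spectral gap at least $1/N$.*

*Proof. Step 1: the interactions are nearly positive semidefinite.* Let $F\in\mathbb T^m$ differ from a good forest in at most three slots. For $i\ne j$, put
$$J_{ij}=U(F)-U(F_{-i})-U(F_{-j})+U(F_{-\{i,j\}}).$$
By Lemma 7, all four forests are regular and $h(F)\le2h_0$. Define
$$O_i=(I-\Gamma_{ii})^{-1/2},\qquad \tilde b_i=\sqrt\beta\,O_ib_i,\qquad\tilde\Gamma_{ij}=O_i\Gamma_{ij}O_j,\qquad\theta_{ij}=\|\tilde\Gamma_{ij}\|_{\rm Frob}.$$
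By (9), $\|O_i\|^2\le2$, and so $|\tilde b_i|^2\le4h_0$. Since $\Gamma^2\preceq\Gamma$,
$$\sum_j\theta_{ij}^2\le4\operatorname{tr}\big((\Gamma^2)_{ii}\big)\le4\operatorname{tr}\Gamma_{ii}\le4\ell .\tag{13}$$

Let $\Xi=\begin{pmatrix}0&\tilde\Gamma_{ij}\\ \tilde\Gamma_{ji}&0\end{pmatrix}$ and $\tilde b=(\tilde b_i',\tilde b_j')'$. Equations (8) and (10) give
$$J_{ij}=\tfrac\beta2\log\det(I-\Xi)+\tfrac12\tilde b'\big[(I-\Xi)^{-1}-I\big]\tilde b .$$
Here $\operatorname{tr}\Xi=0$ and $\|\Xi\|\le\theta_{ij}\le1/2$. Expanding in $\Xi$ yields
$$|J_{ij}-\tilde b_i'\tilde\Gamma_{ij}\tilde b_j|\le Ch_0\theta_{ij}^2,\qquad |J_{ij}|\le Ch_0\theta_{ij}\le1 .$$
The $m\times m$ matrix $(\tilde b_i'\tilde\Gamma_{ij}\tilde b_j)$ is positive semidefinite, and its diagonal entries are at most $8h_0\ell$. Together with (13), this shows that for every $y\in\mathbb R^m$,
$$|y|^2+\sum_{i\ne j}\big[J_{ij}y_iy_j-2J_{ij}^2(y_i^2+y_j^2)\big]\ge(1-C\ell h_0^2)|y|^2\ge\tfrac12|y|^2 .\tag{14}$$

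*Step 2: $1/N$ is not an eigenvalue.* Suppose that $\varphi$ is as in Lemma 8. Let $\Delta_j\varphi=\varphi-\mathbb E_{\pi_\beta}(\varphi\mid F_{-j})$. Let $\mathcal G^+$ be the set of forests that differ from a good forest in at most one slot.

Outside $\mathcal G^+$ we have $\Delta_j\varphi=\Delta_j(1_{\mathcal G^c}\varphi)$. Since $\Delta_j$ is an orthogonal projection, Lemma 8 gives
$$\|1_{(\mathcal G^+)^c}\Delta_j\varphi\|\le6N^{-10}.\tag{15}$$
On $\mathcal G^+$, all gains are at most $h_0$ by Lemma 7 and (12), so the probability (7) equals one. There, $\sum_j\Delta_j\varphi=m(I-Q)\varphi=\varphi/N$. With (15), this gives
$$\Big\|\sum_j\Delta_j\varphi\Big\|^2\le4N^{-2}.\tag{16}$$

We now bound the same quantity from below. Given the other trees, $(T_i,T_j)$ has law proportional to $q(T_i)q(T_j)e^{-J_{ij}}$, where $q=q_{F_{-\{i,j\}}}$. If some choice of $(T_i,T_j)$ puts $F$ in $\mathcal G^+$, then Step 1 gives $|J_{ij}|\le1$ for every choice, and we apply Lemma 3. Otherwise we use $y_iy_j\ge-(y_i^2+y_j^2)/2$.

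Expand $\|\sum_j\Delta_j\varphi\|^2$ and apply these bounds to each pair, with $y_j=\Delta_j\varphi(F)$. The resulting integrand is at least $|y|^2/2$ on $\mathcal G^+$ by (14), and at least $-6m|y|^2$ elsewhere. By (15),
$$\Big\|\sum_j\Delta_j\varphi\Big\|^2\ge\frac12\sum_j\|\Delta_j\varphi\|^2-Cm^2N^{-20}\ge\frac1{2N}-CN^{-18}.$$
The last step uses $\|\Delta_j\varphi\|^2\ge\langle\varphi,(I-Q_j)\varphi\rangle$, which holds because (7) is at most one. For large $N$, this contradicts (16).

*Step 3: continuity.* The eigenvalues of $m(I-Q)$ are those of a finite symmetric matrix that depends continuously on $\beta$. At $\beta=0$, each $Q_j$ redraws a tree from $\nu$, so the second smallest eigenvalue is $1$. By Step 2, this eigenvalue never equals $1/N$. It therefore exceeds $1/N$ for all $\beta\in[0,1]$. ∎

### 7.5 Comparison with the Backfitting Sampler

**Lemma 10.** *For every bounded function $\varphi$ of the trees and leaf values,*
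$$\operatorname{Var}_\Pi\varphi\le N^C\mathcal E(\varphi)+N^Ce^{-0.9R}\|\varphi\|_\infty^2 .$$
*The last term can be dropped if $H\le R$ for all forests.*

*Proof.* Let $\bar\varphi(F)=\mathbb E_\Pi(\varphi\mid F)$, and let $\varphi_j$ be the conditional expectation of $\varphi$ given everything except $z_j$. If $M_j$ denotes the lazy Metropolis–Hastings step in $P_j$, then
$$\langle\varphi,(I-P_j)\varphi\rangle=\|\varphi-\varphi_j\|^2+\langle\varphi_j,(I-M_j)\varphi_j\rangle .\tag{17}$$
Given $F$, the leaf values are Gaussian. Their precision matrix is at least $I$, and its diagonal blocks are at most $(1+an)I$. Lemma 2 and (17) give
$$\|\varphi_j-\bar\varphi\|^2\le\|\varphi-\bar\varphi\|^2\le(1+an)\,\mathcal E(\varphi).\tag{18}$$
It remains to bound $\operatorname{Var}_\pi\bar\varphi$.

For a forest $F$ of any length with leaf values $z$, let $w(F,z)$ be the prior density times the likelihood. Scale it by a common constant so that $\int w(F,z)\,dz=\nu(F)e^{-H(F)}/Z$. For $m$ trees, $w$ is the density of $\Pi$.

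Fix $j$. Let $F$ have $m-1$ trees, and insert $T$ in slot $j$. If $r$ is the residual of $(F,z)$, then integrating out $z_j$ replaces $e^{-|r|^2/2}$ by
$$\det(I+B_T)^{-1/2}e^{-r'(I+B_T)^{-1}r/2}\ \ge\ (1+an)^{-L/2}e^{-|r|^2/2}.$$
Thus, for every $T$,
$$\int w\big(F+T,(z,z_j)\big)\,dz_j\ge N^{-C}w(F,z).\tag{19}$$

Let $T$ and $\tilde T$ differ by one GROW or PRUNE move. By (19) and the assumption on the proposals, the stationary flow of $M_j$ between $(F,z,T)$ and $(F,z,\tilde T)$ is also at least $N^{-C}w(F,z)$. Write $\bar\varphi(F+T)-\bar\varphi(F+\tilde T)$ as
$$\big[\bar\varphi(F+T)-\varphi_j(F,z,T)\big]+\big[\varphi_j(F,z,T)-\varphi_j(F,z,\tilde T)\big]+\big[\varphi_j(F,z,\tilde T)-\bar\varphi(F+\tilde T)\big].$$
Square this, integrate against $w(F,z)$, and sum over $F$. The outer terms are controlled by (18) and (19). The middle term is controlled by (17) and the flow bound. We obtain
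$$\sum_{F\in\mathbb T^{m-1}}\frac{\nu(F)e^{-H(F)}}Z\big(\bar\varphi(F+T)-\bar\varphi(F+\tilde T)\big)^2\le N^C\mathcal E(\varphi).\tag{20}$$
Any two trees are joined through the null tree by at most $2L$ such moves. So (20) holds for all $T,\tilde T$, with a larger $C$.

Now take $\beta=1$, and let $Z_1$ be the normalizing constant of $\pi_1$. We have $e^{-H}\le e^{-U}\le e^{-H}+e^{-R}$. By (10) and (11), $Z\le Z_1\le2Z$, and so $\pi\le2\pi_1$.

By (7), the stationary flow of $Q_j$ between $F+T$ and $F+\tilde T$, for $T\ne\tilde T$, is at most
$$\frac{\nu(F)e^{-U(F)+h_0}}{Z_1}\cdot\frac{\nu(T)\nu(\tilde T)\,e^{\max\{\gamma_F(T),\gamma_F(\tilde T)\}}}{W_F}\le N^C\,\frac{\nu(F)\big(e^{-H(F)}+e^{-R}\big)}Z .$$
Apply Lemma 9, and then sum (20) over $j,T,\tilde T$. This gives
$$\operatorname{Var}_\pi\bar\varphi\le2\operatorname{Var}_{\pi_1}\bar\varphi\le N^C\mathcal E(\varphi)+N^CZ^{-1}e^{-R}\|\varphi\|_\infty^2 .$$
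By (10) and (11), $Z^{-1}e^{-R}\le2e^{-0.9R}$. If $H\le R$ everywhere, then $U=H$ and this term does not arise. Adding (18) completes the proof. ∎

### 7.6 Conclusion

*(a)* Suppose that $d\mu/d\Pi\le2e^{R/10}$. Lemmas 1 and 10 give
$$\|\mu P^t-\Pi\|_{TV}^2\le N^Ce^{-0.7R}+4\exp(0.2R-t/N^C).$$
By (2), $C_0\Lambda/100\le R\le N$. For large $C_0$, the right side is at most $N^{-4}$ when $t\ge N^{C_0}$. This covers all laws with the stated density bound.

The prior start has density $Ze^{H(F)}$, which is at most $e^{R/10}$ on regular forests. Conditioning it on regularity changes it by at most $N^{-20}$ in total variation, and gives a density of at most $2e^{R/10}$. This proves (a).

*(b)* Use the decomposition $g=Y$, $v=0$. Then $2H\le\tau^2n+2|Y|^2\le R$ for every forest, so Lemma 1 applies with $\delta=0$. The start from a forest $F$ has density at most $1/\pi(F)\le\nu_{\min}^{-m}e^R\le e^{Cm\Lambda}$. The claim follows. ∎

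## 8 Proof of Theorem 3 (Nonparametric Regression)

Here $\log N\asymp\log n$. Write $G=2^J$ and $\|\xi\|_{k,s}^2=\xi'S_k(s)^{-1}\xi$. This defines a norm, and $\|\xi\|_{k,s}\le|\xi|$.

### 8.1 The Effective Dimension

Let $V$ be a set of at most $k$ coordinates. For $c\in\{1/G,\dots,1\}^V$, let $o_c=\prod_{r\in V}1\{x^{(r)}\le c_r\}$. Split successively on the coordinates with $c_r<1$, always continuing in the left child. This gives a twig that has $o_c$ as a leaf and has prior probability at least $G^{-|V|}/C$. Different $c$ give different twigs, so
$$K_k\succeq C^{-1}\tau^2G^{-|V|}\sum_co_co_c'.$$
By Cauchy–Schwarz,
$$\Big\|\sum_c\omega_co_c\Big\|_{k,s}^2\le\frac{C\,G^{|V|}}{s\tau^2}\sum_c\omega_c^2 .\tag{21}$$

We use a multiscale decomposition of the kind familiar from sparse grids [4]. For a left-open dyadic interval $I$ of length $2^{-l}\ge1/G$, let $\zeta_I(x)$ be the average of $1\{x\le c\}$ over the grid points $c\in I$. This function equals $1$ to the left of $I$ and $0$ to the right. Its coefficients satisfy $G\sum_c\omega_c^2=2^l$.

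If $I^0\supset\dots\supset I^J$ are the dyadic intervals containing a grid point $c$, then
$$1\{x\le c\}=\zeta_{I^0}+\sum_{l=1}^J(\zeta_{I^l}-\zeta_{I^{l-1}}).$$
Term $l$ is bounded by $1$, is supported on an interval of length at most $2^{1-l}$, and has $G\sum_c\omega_c^2\le4\cdot2^l$.

Multiplying over $r\in V$ writes $o_c$ as a sum of at most $(J+1)^p$ products. Consider one product, and let $l$ be the sum of its levels. The design condition bounds its Euclidean norm, and (21) gives a second bound. So its squared $\|\cdot\|_{k,s}$ norm is at most
$$C\min\Big\{n2^{-l}+\log n,\ \frac{2^l}{s\tau^2}\Big\}\le C\Big(\frac{\sqrt n}{\tau\sqrt s}+\log n\Big).$$
The indicator of a node of depth at most $k$ is a signed sum of at most $2^p$ functions $o_c$. In all three cases of the theorem, $\tau\log n\le\sqrt n$ for large $n$. The triangle inequality gives
$$d_\star\le C\tau\sqrt n\,\log^{2p}n .\tag{22}$$

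### 8.2 The Noise

Take $v=S^{-1}\varepsilon$ and $g=Y-v=f_0+K_Dv$. For each node $A$, the variable $v'1_A$ is sub-Gaussian with variance proxy $|S^{-1}1_A|^2\le d_\star/\tau^2$. There are at most $n^C$ nodes. So, with probability at least $1-1/n$,
$$\tau^2\max_T\sum_{A\text{ leaf of }T}(v'1_A)^2\le Cd_\star\log n .$$
The left side also bounds $v'K_Dv$, which is at least $\|K_Dv\|_{D,1}^2$. Hence the value of this decomposition satisfies
$$e_\star\le2\|f_0\|_{D,1}^2+Cd_\star\log n .\tag{23}$$

### 8.3 The Signal

In case (a), round $c$ up to the grid. This changes $1\{x\le c\}$ at no more than $C(n/G+\log n)\le C\sqrt n$ design points. The rounded function is zero or the indicator of a node. By (22) and the triangle inequality,
$$\|f_0\|_{D,1}^2\le C\sqrt n\,\log^{2p}n.$$

In cases (b) and (c), let $q\le G$ be a power of two, and let $I_1,\dots,I_q$ be the dyadic intervals of length $1/q$. Put $\zeta_0=0$, $\zeta_i=\zeta_{I_i}$ for $0<i<q$, and $\zeta_q=1$. The functions $\chi_i=\zeta_i-\zeta_{i-1}$ form a nonnegative partition of unity, and $\chi_i$ is supported within $2/q$ of $i/q$. Therefore
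$$f_q(x)=\sum_{i\in\{1,\dots,q\}^p}f_0(i/q)\prod_r\chi_{i_r}(x^{(r)})$$
satisfies $\|f_q-f_0\|_\infty\le Cq^{-\alpha}$.

Summation by parts writes $f_q$ as the constant $f_0(1,\dots,1)$ plus a sum, over nonempty sets $V$ of coordinates, of terms
$$\sum_{i\in\{1,\dots,q-1\}^V}\delta_{V,i}\prod_{r\in V}\zeta_{i_r}(x^{(r)}).$$
Each $\delta_{V,i}$ is a mixed difference of $f_0$ with step $1/q$, so $|\delta_{V,i}|\le Cq^{-\alpha}$. The coefficient of each $o_c$ in such a term is at most $Cq^{-\alpha}(q/G)^{|V|}$ in absolute value. By (21),
$$\|f_0\|_{D,1}^2\le C\big(nq^{-2\alpha}+\tau^{-2}q^{2p-2\alpha}\big).$$
In case (b), take $q\asymp n^{1/(2p)}$, which gives $Cn^{1-\alpha/p}$. In case (c), take $q\asymp n^{1/(p+2\alpha)}$, which gives $Cn^{p/(p+2\alpha)}$. Together with (22) and (23), this verifies (2) in all three cases.

### 8.4 The Error of the Sampler

Consider case (c), and define $H$ using the decomposition of Section 8.2. Given $F$, the vector $f$ has posterior mean $Y-u_F$ and posterior covariance $I-\Sigma_F^{-1}$. By (5),
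$$\mathbb E_\Pi\big(|f-g|^2\mid F\big)=|u_F-v|^2+\operatorname{tr}(I-\Sigma_F^{-1})\le2H(F).$$
The relative entropy of $\pi$ with respect to the prior is nonnegative, so $\mathbb E_\pi H\le-\log Z$. On the event of Section 8.2, (11) therefore gives
$$\mathbb E_\Pi|f-g|^2\le2H_0+2\log2\le Cn^{p/(p+2\alpha)}\log^{2p+1}n .$$

Also $g-f_0=(I-S^{-1})\varepsilon$. Its expected squared norm is at most $\operatorname{tr}(S^{-1}K_D)\le Ld_\star$. Markov's inequality now gives the claimed error bound for an exact posterior draw, with probability tending to one. Theorem 2(a) transfers it to $f^{(t)}$. ∎
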